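\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Anonymization as Relabeling:\\ A Short Proof in the Economics of Social Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary buys signals from symmetric consumers and sells them to a producer. Bergemann, Bonatti, and Gan (2022) show that it prefers anonymous data exactly when anonymity raises social surplus. We prove this theorem without computing any beliefs. When one consumer withholds her signal, shuffling the other signals does not change the joint distribution of her value, her signal, and the database. She therefore faces the same game under either policy, and profit differs from surplus by a constant. The proof needs no densities and applies equally to partial shuffles.
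\end{abstract}

\section{Introduction}

\paragraph{Anonymous and Identified Data}
A platform that resells consumer records can keep the names attached or remove them. Names allow a seller to personalize his offers, and so they affect both what he will pay for the records and what consumers must be paid to supply them. The main theorem of Bergemann, Bonatti, and Gan (2022), henceforth BGG, says that a monopolist intermediary weighs these effects as a planner would. If consumers are symmetric ex ante, then in any product market anonymization raises its profit if and only if it raises social surplus.

The intermediary earns total surplus less the outside options of its trading partners. The substance of the theorem is therefore that a consumer's outside option does not depend on whether the other consumers are anonymous. BGG establish this through beliefs. They write down the posterior densities of the consumer and of the producer under each policy, expand the anonymous posteriors as sums over permutations, and match the terms by changes of variables. The general theorem then refers back to these calculations.

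\paragraph{The Relabeling Argument}
The calculations can be dropped. Beliefs must be computed if one compares the two policies at each realization of the data. But contracts are signed ex ante, so only distributions matter. If consumer $i$ stays out, anonymization relabels the other consumers, and by symmetry a relabeling leaves the distribution unchanged (Lemma \ref{relabel}). The two policies thus lead to the same game between consumer $i$ and the producer, which we never need to solve. This observation and one accounting identity make up the whole proof (Proposition \ref{main}).

\paragraph{Implications}
We also prove, from first principles, the two results of BGG on linear pricing that accompany the theorem. Anonymization is optimal, and we show that it is strictly so unless all consumers have the same willingness to pay (Proposition \ref{lin}). In large markets, the intermediary keeps all but a bounded part of what the producer pays (Proposition \ref{large}). A single inequality replaces their signaling argument for the optimal release of data (Lemma \ref{outflow}). For general product markets we follow their proof in taking the release to be complete. Appendix B shows that a condition of this kind is necessary.

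\paragraph{Related Literature}
The model and the theorem are due to BGG. Propositions \ref{main}, \ref{lin}, and \ref{large} correspond to Propositions 8, 3, and 5 in the arXiv version of their article, whose numbering we use. The decomposition of profit is also theirs, as is the insight that symmetry makes the outside option independent of the policy. Our contribution is the route from symmetry to that conclusion. We know of no proof of the theorem other than theirs. Our proof of Proposition \ref{large} is essentially their sample-average argument, included for completeness.

Segal (1999) uses the same accounting to show that a principal contracts efficiently when trades impose no externalities on nontraders. Choi, Jeon, and Kim (2019) and Acemoglu, Makhdoumi, Malekian, and Ozdaglar (2022) study how externalities lead to excessive data collection. The invariance of an exchangeable distribution under an independent permutation is an elementary classical fact; see Aldous (1985) for background. Random relabeling is also a standard device in compound decision theory, as in Greenshtein and Ritov (2008).

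\section{Model}

\subsection{Product Market}

There are $N\geq 2$ consumers and one producer. Consumer $i$ (she) has a fundamental $w_i$ and privately observes a signal $s_i$. The producer (he) plays a separate game with each consumer and collects the sum of the profits. The rules of this game are arbitrary: we allow any actions, any order of moves, and any payoffs that depend on the actions and on $w_i$.

When data $x$ are disclosed, the producer knows $x$ and the consumer knows $(s_i,x)$. The rules and the distribution of $(w_i,s_i,x)$ then specify a Bayesian game. Let $U_i(x)$ and $\Pi_i(x)$ be her and his ex ante equilibrium payoffs, assumed to exist and be finite. If a game has several equilibria, one is fixed for that game. We write $x=\varnothing$ for no data.

The \emph{linear market} is the special case in which he posts a price $p_i\in\mathbb{R}$, she chooses a quantity $q_i\in\mathbb{R}$, and their payoffs are $(p_i-c)q_i$ and $(w_i-p_i)q_i-q_i^2/2$. Prices are square integrable.

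\subsection{Data Environment}

Consumers are \emph{homogeneous}: the distribution of $(w_j,s_j)_{j=1}^N$ is invariant under permutations of the index $j$. The main theorem needs nothing else.

In the linear market we use BGG's specification $s_i=w_i+\sigma e_i$. The vectors $w$ and $e$ are independent, and each has a permutation-invariant distribution. The variables $w_i$ and $e_i$ have variance one and means $\mu$ and $0$, respectively.

\subsection{Data Market and Timing}

The intermediary chooses an inflow policy $X\in\{S,A\}$. If the consumers in a set $I$ participate, the \emph{complete} policy $S$ records the list $(s_j)_{j\in I}$. The \emph{anonymized} policy $A$ records $(s_{\delta(j)})_{j\in I}$, where $\delta$ is an unobserved uniform permutation of $I$, independent of $(w,s)$. We write $X$ also for the list when everyone participates, and $X_{-i}$ for the list when only consumer $i$ declines.

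The intermediary first offers a payment $m_i\in\mathbb{R}$ to each consumer, and the consumers respond simultaneously. It next offers the producer a data outflow for a fee $m_0$. Signals are then drawn, the data are released, and the product market opens. Like BGG, we evaluate each policy at the intermediary's best equilibrium with full participation. Its profit and social surplus are
\[
R(X)=m_0-\sum_i m_i,\qquad W(X)=\sum_i\bigl(U_i(X)+\Pi_i(X)\bigr).
\]

\subsection*{Discussion of the Outflow}

The outflow is \emph{complete}: the list is shown to the producer and to every consumer, including one who declined. In the linear market this is optimal for the intermediary (Lemma \ref{outflow}). In a general market it is the outflow used in BGG's proof of their Proposition 8.

Our proof uses completeness only to ensure that $U_i(x)$ is determined by the distribution of $(w_i,s_i,x)$. It therefore also covers outflows that are optimized game by game, with play in each game based only on the messages designed for it. Appendix B considers an outflow optimized jointly across arbitrary games, for which the theorem can fail.

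\section{Value of Data}

\subsection{Price of Data}

The producer pays at most his gain from the data. A consumer who expects the others to accept must be offered what she would gain by declining. Both constraints bind in the intermediary's best equilibrium:
\begin{equation}\label{fees}
m_0=\sum_i\bigl(\Pi_i(X)-\Pi_i(\varnothing)\bigr),\qquad m_i=U_i(X_{-i})-U_i(X).
\end{equation}
The term $U_i(X_{-i})$ is consumer $i$'s outside option. The next lemma shows that it arises from the same game under both policies.

\begin{lemma}[Relabeling]\label{relabel}\quad\newline
The triples $(w_i,s_i,A_{-i})$ and $(w_i,s_i,S_{-i})$ have the same distribution.
\end{lemma}

\subsection{Data Sharing in the Linear Market}

Fix a consumer $i$ and let $G(z)=\var\E[w_i\mid z]$ measure how well $z$ predicts her fundamental. By symmetry, $G(X)$ and $G(X_{-i})$ do not depend on the choice of $i$. The following lemma is not needed for the main theorem.

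\begin{lemma}[Outflow and Payoffs]\label{outflow}\quad\newline
In the linear market, for any data $x$ held by the intermediary, complete disclosure maximizes the producer's profit over all outflows and all equilibria. It yields
\[
\Pi_i(x)=\tfrac14G(x)+\tfrac14(\mu-c)^2,\qquad
U_i(x)=\tfrac12G(s_i,x)-\tfrac38G(x)+\tfrac18(\mu-c)^2.
\]
\end{lemma}

\section{Optimal Anonymization}

\subsection{Anonymization and Social Surplus}

We can now state the main theorem.

\begin{proposition}[Efficiency of the Anonymization Decision]\label{main}\quad\newline
With homogeneous consumers, in any product market,
\[
R(A)-R(S)=W(A)-W(S).
\]
In particular, anonymized data are more profitable than complete data if and only if they generate more social surplus.
\end{proposition}

The proof does not use the uniformity of $\delta$. Hence the intermediary and a planner agree on the ranking of all policies that permute the participants' signals independently of $(w,s)$. If the distribution is invariant only under permutations within groups, they agree on all shuffles within groups.

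The proof also covers the noisy reports allowed in BGG's appendix. Suppose consumer $i$ knows $(s_i,r_i)$ and submits $r_i$, where the distribution of $(w_j,s_j,r_j)_{j=1}^N$ is permutation invariant. It suffices to read $(s_i,r_i)$ for her information and $r_j$ for the entries of the list.

\subsection{Linear Pricing}

Under linear pricing the comparison has a definite sign.

\begin{proposition}[Anonymization in the Linear Market]\label{lin}\quad\newline
In the linear market,
\[
R(A)-R(S)=\tfrac N8\bigl(G(S)-G(A)\bigr)\geq 0,
\]
with equality if and only if $w_1=\dots=w_N$ almost surely.
\end{proposition}

BGG state a strict inequality, and their proof obtains it when anonymization makes the producer's estimate less precise. Proposition \ref{lin} shows that this happens in every case except common preferences, where the two policies tie.

\subsection{Large Markets}

Suppose now that $w_i=\theta+\theta_i$, where $\theta,\theta_1,\theta_2,\dots$ are independent, the $\theta_i$ are identically distributed with mean zero, and $\var\theta=\alpha$. Suppose also that the errors are independent across consumers.

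\begin{proposition}[Bounded Compensation]\label{large}\quad\newline
In the linear market under the anonymized policy,
\[
N|m_i|\leq\tfrac98\,(1-\alpha+\sigma^2)\quad\text{for all }N\geq2,
\]
and both $m_0$ and $R(A)$ equal $\alpha N/4+O(1)$ as $N\to\infty$.
\end{proposition}

Thus individual payments vanish and total payments stay bounded. If $\alpha>0$, revenue and profit grow linearly and their ratio tends to one. The constant is that of BGG, whose proof absorbs $\sigma$ into the error term.

\section{Conclusion}

Anonymization affects the surplus created when everyone participates, but it has no effect on the game played by a consumer who stays out. The intermediary therefore bears the full social gain or loss from removing names. Since this is a statement about the distribution of the data, it can be proved without reference to posteriors, prices, or the form of the product market.

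\section*{Appendix A: Proofs}

\begin{proof}[Proof of Lemma \ref{relabel}]
Extend the shuffle of the other consumers by $\delta(i)=i$, and condition on $\delta=d$. By independence, this does not affect the distribution of $(w,s)$. By homogeneity,
\[
(w_i,s_i,A_{-i})=\bigl(w_{d(i)},s_{d(i)},(s_{d(j)})_{j\neq i}\bigr)
\overset{\mathrm{law}}{=}\bigl(w_i,s_i,(s_j)_{j\neq i}\bigr).
\]
The right side does not depend on $d$, so the equality in law holds unconditionally.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By \eqref{fees},
\[
R(X)=W(X)-\sum_i\Pi_i(\varnothing)-\sum_iU_i(X_{-i}).
\]
By Lemma \ref{relabel}, the data $A_{-i}$ and $S_{-i}$ define the same game between the producer and consumer $i$, so $U_i(A_{-i})=U_i(S_{-i})$. Hence $R(X)-W(X)$ is the same for $X=A$ and $X=S$.
\end{proof}

This completes the proof of the main theorem. The remaining proofs concern the linear market.

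\begin{proof}[Proof of Lemma \ref{outflow}]
Let $v=\E[w_i\mid x]$. In any equilibrium after any outflow, $q_i+p_i$ is the consumer's expectation of $w_i$ given information that includes $p_i$. Moreover, $p_i$ depends only on $x$ and independent randomization. Applying iterated expectations twice,
\[
\E[(p_i-c)q_i]=\E[(p_i-c)(w_i-p_i)]=\E[(p_i-c)(v-p_i)]\leq\tfrac14\E[(v-c)^2].
\]
Under complete disclosure the price tells her nothing, so she buys $\hat w-p_i$, where $\hat w=\E[w_i\mid s_i,x]$. The producer expects demand $v-p_i$ and charges $(v+c)/2$. This attains the bound for all consumers at once and gives the formula for $\Pi_i$.

Her payoff is $\frac12\E[(\hat w-p_i)^2]$. The two terms in $\hat w-p_i=(\hat w-v)+\frac12(v-c)$ are orthogonal, with second moments $G(s_i,x)-G(x)$ and $\frac14\bigl(G(x)+(\mu-c)^2\bigr)$. This gives the formula for $U_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
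Let $M$ and $M_{-i}$ be the lists $S$ and $S_{-i}$ sorted in increasing order. The list $A$ determines $M$, and given $(w,s)$ it is a uniform reordering of $M$. So $A$ and $M$ carry the same information about $(w,s)$, and likewise for $A_{-i}$ and $M_{-i}$. Since $(s_i,M)$ and $(s_i,M_{-i})$ determine each other, $G(s_i,X)=G(s_i,X_{-i})$ for $X=A$. The same is immediate for $X=S$. Lemma \ref{outflow} and \eqref{fees} now give
\begin{equation}\label{linfees}
m_0=\tfrac N4G(X),\qquad m_i=\tfrac38\bigl(G(X)-G(X_{-i})\bigr).
\end{equation}
By Lemma \ref{relabel}, $G(A_{-i})=G(S_{-i})$. Therefore
\[
R(A)-R(S)=\tfrac N8\bigl(G(S)-G(A)\bigr)
=\tfrac N8\,\E\bigl[(\E[w_i\mid s]-\E[w_i\mid M])^2\bigr]\geq0.
\]

If equality holds, $h=\E[w_i\mid s]$ is almost surely a symmetric function of $s$. Then for $j\neq i$,
\[
\E[w_i^2]=\E[w_is_i]=\E[hs_i]=\E[hs_j]=\E[w_is_j]=\E[w_iw_j],
\]
so $\E[(w_i-w_j)^2]=0$. Conversely, if all fundamentals coincide, then $(w_i,A)=(w_{\delta(i)},A)$ has the distribution of $(w_i,S)$ by homogeneity, and $G(A)=G(S)$.
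\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Let $\bar w$ be the average fundamental. The distribution of $(w_j,M)$ does not depend on $j$, so $\E[w_i\mid A]=\E[\bar w\mid A]$. By independence, $\E[w_i\mid A_{-i}]=\E[\theta\mid A_{-i}]$. The variance of $\E[z\mid x]$ equals $\var z$ minus the least mean squared error in predicting $z$ from $x$. Using the average of the list to predict $\bar w$ and $\theta$, respectively, we get
\begin{align*}
G(A)&=\alpha+\frac{1-\alpha}{N}-\eta, & 0&\leq\eta\leq\frac{\sigma^2}{N},\\
G(A_{-i})&=\alpha-\eta', & 0&\leq\eta'\leq\frac{1-\alpha+\sigma^2}{N-1}.
\end{align*}
By \eqref{linfees}, $Nm_i=\frac38(1-\alpha-N\eta+N\eta')$ and $m_0=\frac14(\alpha N+1-\alpha-N\eta)$. The claims follow because $N/(N-1)\leq2$.
\end{proof}

\section*{Appendix B: The Role of the Outflow}

BGG justify complete disclosure in a general market by their Lemma 1. That lemma compares the consumer's information with the producer's, but it does not imply that all data are released. Suppose instead that the intermediary chooses the outflow and the ensuing equilibrium to maximize the producer's total profit. The following example shows that the theorem can then fail.

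Let $N=3$, and draw the fundamentals uniformly without replacement from a set of four values. Errors are independent random signs, and $\sigma$ is small enough that $s_i$ reveals $w_i$. In each game the two parties move simultaneously. The producer has three kinds of action:
\begin{itemize}
\item pass, and earn $0$;
\item name a value, and earn $9$ if it is $w_i$ and $-81$ otherwise;
\item name a pair of values, and earn $1$ if it contains $w_i$ and $-3$ otherwise.
\end{itemize}
The consumer may complain, which costs the producer $2$. She receives $10$ if she complains and he names a pair, and $0$ otherwise.

He names a value only if its probability is at least $9/10$, and he does not pass if some pair has probability above $3/4$. She complains whenever she assigns positive probability to his naming a pair. Naming a pair therefore leaves him at most $-1$ almost surely. Without data, he passes and all payoffs are zero.

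Under $A$, whether or not one consumer declines, no value of any $w_j$ has probability above $1/2$ given the list. He never names a value, so his profit is at most zero, which is attained by disclosing nothing. At any optimum he always passes. Thus $W(A)=R(A)=0$.

Under $S$ with full participation, he names every value correctly, so $W(S)=m_0=27$. Suppose consumer 1 declines. He then never names a value for her, and complete disclosure earns him $9+9-1=17$. Under any outflow, if he names values for both 2 and 3, both are correct with probability at least $8/10$. The remaining pair then contains $w_1$ with probability above $3/4$, so he names a pair for consumer 1 and earns at most $17$. In all other cases he earns at most $9$. At any optimum he therefore names a pair for her almost surely, and her outside option is $10$. Hence
\[
R(S)=27-30<0=R(A),\qquad\text{although}\qquad W(S)=27>0=W(A).
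\]

\begin{thebibliography}{9}

\bibitem{ammo} Acemoglu, D., A. Makhdoumi, A. Malekian, and A. Ozdaglar (2022): ``Too Much Data: Prices and Inefficiencies in Data Markets,'' \emph{American Economic Journal: Microeconomics}, 14(4), 218--256.

\bibitem{aldous} Aldous, D. (1985): ``Exchangeability and Related Topics,'' in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes in Mathematics 1117, Springer.

\bibitem{bbg} Bergemann, D., A. Bonatti, and T. Gan (2022): ``The Economics of Social Data,'' \emph{RAND Journal of Economics}, 53(2), 263--296. arXiv:2004.03107.

\bibitem{cjk} Choi, J. P., D.-S. Jeon, and B.-C. Kim (2019): ``Privacy and Personal Data Collection with Information Externalities,'' \emph{Journal of Public Economics}, 173, 113--124.

\bibitem{gr} Greenshtein, E., and Y. Ritov (2008): ``Asymptotic Efficiency of Simple Decisions for the Compound Decision Problem,'' arXiv:0802.1319.

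\bibitem{segal} Segal, I. (1999): ``Contracting with Externalities,'' \emph{Quarterly Journal of Economics}, 114(2), 337--388.

\end{thebibliography}

\end{document}
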